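# Beating the First-Price Auction in Asymmetric Autobidding Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aggarwal, Perlroth, Schvartzman and Zhao determined when a competing ad platform prefers a second-price auction (SPA) to a first-price auction (FPA). They assume two advertisers, proportional inventories, no budgets, and efficient allocation under every choice of formats. We prove an exact comparison theorem that needs none of these assumptions and contains theirs. It lets a platform mix first and second prices differently for different advertisers. If log-values have a strictly log-concave density, an FPA platform can always gain in this way without changing any allocation in the market, and an SPA platform never can. For the original game with asymmetric advertisers, we find the threshold at which a small platform leaves the all-FPA profile. We also show that dominance of the plain SPA at all market shares fails under arbitrarily small asymmetries.

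## 1. Introduction

### Previous results

Platforms choose auctions. Each advertiser then chooses one bid multiplier per platform, to maximize her total value under a return-on-investment (ROI) constraint. A monopolist platform does best with FPA [3]. FPA also prevails when bidders must bid the same way on all platforms ([4]; [1, Theorem 4.1]). The main theorem of [1] shows that separate multipliers can reverse this.

> **Theorem** ([1, Theorems 5.1 and 5.3]). Suppose there are two advertisers without budgets, and all platforms sell the same inventory up to market share. Suppose the instance is *inefficiency-free*: the equilibrium allocation is efficient under every profile of formats. Then SPA is dominant if $\mathcal E\mathcal C>1$, and FPA is dominant if $\mathcal E\mathcal C<1$.

The elasticity $\mathcal E$ and the competition level $\mathcal C$ are defined in Section 2.

Inefficiency-freeness is a knife-edge condition: it forces the two advertisers to win exactly equal value [1, Appendix C.1]. Without it, [1] solves two one-parameter families. It leaves the general case and budgets open, and it verifies $\mathcal E\mathcal C>1$ only for particular families of valuations.

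The conference version [2] announces an "auction comparator theorem" for choosing among mechanisms. Its full text was not available to me. Theorem numbers therefore refer to [1], and I claim no priority for comparing general mechanisms in symmetric markets. Recent work on pacing [5, 6] gives each bidder a single multiplier and does not study competing platforms.

### New results

1. **An exact comparison for asymmetric markets (Theorem 1).** We allow any number of advertisers, unrelated inventories, budgets, general rival auctions and inefficient equilibria. Holding the rivals' auctions fixed, we compute the largest gain from mixing two payment rules while preserving all allocations. An FPA platform gains from second pricing exactly when $\mathcal E_i\mathcal C_i>1$ for every advertiser $i$.
2. **Dominance (Theorems 2 and 3).** The theorem of [1] extends to any number of advertisers, different inventories and budgets. If platforms calibrate bid weights, inefficiency-freeness is not needed either.
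3. **Log-concavity decides the comparison (Theorem 4).** It gives $\mathcal E_i\mathcal C_i>1$ at every bid profile. It also makes second pricing better than every other convex pricing rule.
4. **Existence (Theorem 5).** Log-concave markets with at least one FPA platform have a pure bidding equilibrium. For mixed formats, the general result in [1] assumes that the equilibrium equations have a solution.
5. **Results for every continuation equilibrium (Theorem 6).** Take proportional log-concave inventories and FPA rivals. We find the threshold at which a small platform prefers the plain SPA. A large platform rejects the plain SPA unless all $\mathcal C_i$ coincide. Yet with two advertisers, or with independent values, a platform of any size has a profitable deviation after which the bidding equilibrium is unique.

Theorems 1, 3 and 6(c) let a platform treat advertisers differently, which enlarges the strategy space of [1]. Theorem 6(b) shows that the plain SPA cannot give these conclusions.

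## 2. Model

There are $n\ge2$ advertisers and $m\ge2$ platforms. The *inventory* of platform $j$ is a finite measure $\nu_j$ on value vectors $v\in[0,\infty)^n$, with finite first moments.

An auction maps bids $b$ to allocations $x_i(b)\in[0,1]$ and payments $p_i(b)\ge0$. All our auctions are *scale-free*: $x(tb)=x(b)$ and $p(tb)=tp(b)$ for $t>0$. This covers FPA, SPA, all-pay and position auctions, but not fixed reserve prices.

Advertiser $i$ chooses multipliers $\mu_{ij}>0$ and bids $\mu_{ij}v_i$ on platform $j$. There she receives value $V_{ij}$ and pays $P_{ij}$. Both depend on $\mu_j=(\mu_{ij})_i$. She maximizes $\bar V_i=\sum_jV_{ij}$ subject to
$$\bar P_i:=\sum_jP_{ij}\le\min(\bar V_i,B_i),$$
where $B_i\in(0,\infty]$ is her budget. As in [1], ROI targets are normalized to 1.

An *equilibrium* is a profile in which every advertiser solves this problem. Platform $j$ earns $R_j=\sum_iP_{ij}$, and $R_{-j}=\sum_{k\ne j}R_k$.

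### Regularity

Fix a platform, its multipliers and an advertiser. Let $G(z)$ and $H(z)$ be her value and payment there when she scales her own multiplier by $z>0$. The auction is *regular* at these multipliers if the following hold for every advertiser.

- $G$ and $H$ are differentiable at 1, and $G'(1),H'(1),H(1)>0$.
- With $\ell=H'(1)/G'(1)$, the function $\ell G-H$ has a positive global maximum at $z=1$.

Call $\ell$ her *marginal cost* and $S=H(1)/\ell$ the platform's *yield* from her. Thus $P_{ij}=\ell_{ij}S_{ij}$. A profile is regular if every platform's auction is regular at it.

Scaling all multipliers on a platform by $t$ has the same effect as scaling all its payments by $t$. Scaling an advertiser's payments by $t$ multiplies her $H$ and $\ell$ by $t$. It preserves $G$, $S$ and regularity.

The next lemma is the marginal-cost equalization principle of [1], extended to budgets and general auctions.

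**Lemma 1.** A regular profile is an equilibrium if and only if, for each $i$, there is $\lambda_i$ with
$$\ell_{ij}=\lambda_i\ \text{ for all }j,\qquad \bar P_i=\min(\bar V_i,B_i).\tag{1}$$
In that case $\lambda_i>1$ whenever $\bar P_i<B_i$.

*Proof.* Suppose the profile is an equilibrium. If $i$'s constraint were slack, she could gain by slightly raising one multiplier.

Suppose $\ell_{ij}<\ell_{ik}$, and choose $1<r<\ell_{ik}/\ell_{ij}$. Scale her multiplier on $j$ by $1+r\varepsilon/G_{ij}'(1)$, and on $k$ by $1-\varepsilon/G_{ik}'(1)$. For small $\varepsilon>0$, her value changes by $(r-1)\varepsilon+o(\varepsilon)>0$. Her payment changes by $(r\ell_{ij}-\ell_{ik})\varepsilon+o(\varepsilon)<0$. This is a feasible improvement, so (1) must hold.

Conversely, assume (1). By regularity, every deviation satisfies $\Delta\bar P_i\ge\lambda_i\Delta\bar V_i$. If $\bar P_i=B_i$, any gain in value violates the budget. Otherwise $\bar V_i=\bar P_i<\lambda_i\bar V_i$ by regularity. Then $\lambda_i>1$, and any gain in value violates the ROI constraint. ∎

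### First and second prices

Let the highest bid win, and drop the platform index. Let $\tau$ be the highest bid competing with $i$. By Fubini's theorem,
$$U(z):=\int(z\mu_iv_i-\tau)^+\,d\nu=\mu_i\int_0^zG(u)\,du.$$
Her payments under FPA and SPA are $H^F(z)=\mu_izG(z)$ and $H^S(z)=H^F(z)-U(z)$.

Assume $G'(1)$ exists and is positive. Define
$$\eta_i=\frac{G'(1)}{G(1)},\qquad \mathcal E_i=1+\frac1{\eta_i},\qquad \mathcal C_i=\frac{H^S(1)}{H^F(1)}=1-\int_0^1\frac{G(z)}{G(1)}\,dz.$$
Here $\mathcal E_i$ is the elasticity of [1], and $\mathcal C_i$ is a per-advertiser version of its competition level. Differentiating gives
$$\ell^F=\mu_i\mathcal E_i,\qquad \ell^S=\mu_i,\qquad S^S/S^F=\mathcal E_i\mathcal C_i.\tag{2}$$

SPA is regular, because $G$ is nondecreasing and so $(1-z)G(z)+\int_0^zG\le\int_0^1G$.

FPA is regular if $z=1$ maximizes $(\mathcal E_i-z)G(z)$. This holds if $G$ is concave, as assumed in [1], since then $G(z)\le G(1)(1+\eta_i(z-1))$. It also holds if $\log G(e^s)$ is concave in $s$, since then $G(z)\le G(1)z^{\eta_i}$. In both cases the upper bound times $\mathcal E_i-z$ is maximized on $(0,\mathcal E_i]$ at $z=1$.

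### Weights and hybrids

An auction with *weights* $w_i>0$ runs a base auction on the scores $w_ib_i$ and divides $i$'s payment by $w_i$. For SPA this is the usual truthful boosted auction [12]. After renaming $w_i\mu_i$ as the multiplier, using weights is the same as multiplying $i$'s payments by $1/w_i$. *Plain* means unweighted.

Let $(x,p)$ and $(x,\hat p)$ share an allocation rule. A *blend* of them charges advertiser $i$ the amount $a_ip_i+c_i\hat p_i$, where $a_i,c_i\ge0$ and $a_i+c_i>0$. A *hybrid* is a blend of FPA and SPA.

A hybrid can be run without charging anyone more than her bid. Rank the bids with weights $1/(a_i+c_i)$. Then charge the winner a weighted average of her bid and her lowest winning bid, with weight $a_i/(a_i+c_i)$ on her bid.

## 3. The comparison theorem

Fix a regular equilibrium $\mu$. Let platform $j$ use $(x,p)$, and let $(x,\hat p)$ also be regular at $\mu_j$. Hats denote quantities under $\hat p$.

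A *neutral deviation* consists of a blend for platform $j$ and an equilibrium $\mu'$ of the resulting game in which each $\mu'_k$ is a scalar multiple of $\mu_k$. The rivals keep their auctions, and every allocation on every platform is unchanged.

**Theorem 1.** Let $Q_i=\hat S_{ij}/S_{ij}$, and let $\sigma_i=P_{ij}/\bar P_i$ be platform $j$'s share of advertiser $i$'s spending. The largest revenue gain of platform $j$ from a neutral deviation is exactly
$$\frac{\theta^*}{1+\theta^*}\,R_{-j},\qquad\text{where }\ \theta^*=\min_i\sigma_i(Q_i-1)^+.$$
In particular, suppose FPA and SPA are both regular at $\mu_j$.

- An FPA platform has a profitable neutral deviation to a hybrid if and only if $\min_i\mathcal E_{ij}\mathcal C_{ij}>1$.
- An SPA platform has one if and only if $\max_i\mathcal E_{ij}\mathcal C_{ij}<1$.

The idea is to lower every advertiser's marginal cost by the same factor. All bids on rival platforms then fall proportionally, so rivals sell the same allocation for less. The deviating platform collects the difference.

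*Proof.* Absorb the scalar on platform $j$ into the coefficients $a_i,c_i$, so that $\mu'_j=\mu_j$. Let $\lambda_i$ be the original marginal costs.

If $\mu'_k=t_k\mu_k$ on a rival $k$, the marginal costs there are $t_k\lambda_i$. The blend has marginal cost $a_i\lambda_i+c_i\hat\ell_{ij}$. It is regular, because
$$(a_i\lambda_i+c_i\hat\ell_{ij})G-(a_iH+c_i\hat H)=a_i(\lambda_iG-H)+c_i(\hat\ell_{ij}G-\hat H).$$
So Lemma 1 applies to $\mu'$.

Marginal costs are equalized exactly when all $t_k$ equal a common $t$ and $a_i\lambda_i+c_i\hat\ell_{ij}=t\lambda_i$ for all $i$. Equivalently,
$$a_i=t(1-\omega_i),\qquad c_i=t\omega_i\lambda_i/\hat\ell_{ij},\qquad\text{for some }\omega_i\in[0,1].\tag{3}$$
Advertiser $i$ then pays $tP_{ij}(1-\omega_i+\omega_iQ_i)$ on platform $j$ and $tP_{ik}$ on each rival. Her total payment is
$$t\bar P_i\bigl(1+\omega_i\sigma_i(Q_i-1)\bigr).$$

Her value is unchanged, so the second condition in (1) says that this total equals $\bar P_i$. Writing $t=1/(1+\theta)$, the condition becomes
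$$\omega_i\sigma_i(Q_i-1)=\theta\quad\text{for every }i.\tag{4}$$
Thus the attainable values of $\theta$ are those lying between $0$ and $\sigma_i(Q_i-1)$ for every $i$. The largest is $\theta^*$.

Total revenue is unchanged, and the rivals now earn $tR_{-j}$. Platform $j$ therefore gains
$$(1-t)R_{-j}=\frac{\theta}{1+\theta}R_{-j},\tag{5}$$
which increases with $\theta$. The statements about FPA and SPA follow from (2). ∎

Every $\theta\in[0,\theta^*]$ is attainable, so the gain is reached along a continuous path of equilibria starting at $\mu$.

## 4. Dominant formats

First consider the game of [1], in which each platform chooses plain FPA or plain SPA. Call it *inefficiency-free* if, after every profile of formats, the advertisers play a regular equilibrium with each $\mu_j$ proportional to $\mathbf 1=(1,\dots,1)$. For two advertisers this is the condition used in [1, Appendix C.1].

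Let $v_{(1)}\ge v_{(2)}$ be the two highest values, and put $\mathcal C_j=\int v_{(2)}d\nu_j\big/\int v_{(1)}d\nu_j$.

**Theorem 2.** Consider an inefficiency-free game with any number of advertisers, any inventories and any budgets. Then $\mathcal E_{ij}(\mathbf 1)=\mathcal E_j$ does not depend on $i$. For platform $j$, plain SPA is strictly dominant if $\mathcal E_j\mathcal C_j>1$, and plain FPA is strictly dominant if $\mathcal E_j\mathcal C_j<1$. If $\mathcal E_j\mathcal C_j=1$, the platform is indifferent.

*Proof.* Fix the rivals' formats and start with $j$ using FPA. Its switch to SPA is a neutral deviation in which $a_i=0$ and $c_i$ does not depend on $i$.

By (2) and (3), $\omega_i=1$ and $c_i=t\mathcal E_{ij}$. So $\mathcal E_{ij}$ does not depend on $i$.

Multiply (4) by $\bar P_i$ and sum over $i$. Since $\sum_iP_{ij}\mathcal C_{ij}=\mathcal C_jR_j$, we get
$$\theta=(\mathcal E_j\mathcal C_j-1)\,\frac{R_j}{R_j+R_{-j}}.$$
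Now apply (5). ∎

This contains Theorems 5.1 and 5.3 of [1]. In the worked example there, $\mathcal E\mathcal C=4/3$ and both platforms initially earn $3/4$. Then $\theta=1/6$, and the deviator earns $6/7$, as in [1].

Inefficiency-freeness can also be arranged instead of assumed. Given base auctions that are regular at $\mathbf 1$, a *calibration* is a set of payment factors $c_{ij}>0$ under which all multipliers being 1 is an equilibrium. It can be implemented with weights $1/c_{ij}$. In the *calibrated game*, platforms choose base auctions and receive the revenue of that equilibrium.

**Theorem 3.** Every profile of auctions regular at $\mathbf 1$ has exactly one calibration. Its revenues are
$$R_j=\sum_i\min(\bar V_i,B_i)\,\frac{S_{ij}}{\sum_kS_{ik}},$$
with values and yields evaluated at $\mathbf 1$. Among auctions with the same allocation rule, one whose yields are all weakly larger, and not all equal, strictly dominates the other in the calibrated game.

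In particular, SPA strictly dominates FPA if $\mathcal E_{ij}\mathcal C_{ij}\ge1$ for all $i$, with at least one strict inequality. Reversing the inequalities reverses the conclusion.

*Proof.* The conditions (1) read $c_{ij}\ell_{ij}=\lambda_i$ and $\lambda_i\sum_kS_{ik}=\min(\bar V_i,B_i)$. They determine $\lambda_i$ and $c_{ij}$ uniquely, and $R_j=\sum_i\lambda_iS_{ij}$. Since $m\ge2$, each summand in the formula is strictly increasing in $S_{ij}$. ∎

Call a market *symmetric* if its inventories, auctions and budgets are invariant under permutations of the advertisers. Then $c_{ij}=c_j$ does not depend on $i$, so $\mu_j=c_j\mathbf 1$ is an equilibrium of the plain auctions. In symmetric markets, Theorem 3 therefore describes the plain game under symmetric bidding.

## 5. Log-concave inventories

Call an inventory *log-concave* if $(\log v_1,\dots,\log v_n)$ has a positive density $f$ on $\mathbb R^n$ with $\log f$ strictly concave.

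This includes every nondegenerate lognormal law, with arbitrary means and correlations. It also includes independent exponential, gamma, Weibull and finite-mean Fréchet values, with different parameters for different advertisers.

**Theorem 4.** Let $\nu$ be log-concave, and let $V_i(\mu)$ be advertiser $i$'s value when the highest bid wins.

(a) $V_i$ has locally Lipschitz first derivatives on $(0,\infty)^n$. At every $\mu$, both FPA and SPA are regular, and $\mathcal E_i\mathcal C_i>1$ for every $i$.

(b) Let the winner pay $\tau\varphi(b/\tau)$, where $b$ is her bid and $\tau$ is the highest competing bid. Suppose $\varphi:[1,\infty)\to[0,\infty)$ is continuous, convex, nondecreasing and nonconstant. Wherever this auction is regular, its yield from every advertiser is strictly below that of SPA.

We use two classical facts.

- Marginals of log-concave functions are log-concave (Prékopa [7]).
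- Let $g_0,g_1,\bar g\ge0$ have finite positive integrals, and suppose $\bar g\bigl(\tfrac{y+y'}2\bigr)\ge\sqrt{g_0(y)g_1(y')}$ for all $y,y'$. Then $\int\bar g\ge\sqrt{\int g_0\int g_1}$ (Prékopa–Leindler [7]). If equality holds, then $g_1(y+w)=c\,g_0(y)$ almost everywhere, for some vector $w$ and some $c>0$ (Dubuc [8]).

Deriving log-concave demand in this way is an idea of Caplin and Nalebuff [9]. Bounding surplus by the curvature of demand is familiar from oligopoly theory [11].

*Proof of (a).* Fix $i$. The function $g(y)=e^{y_i}f(y)$ is positive, integrable and strictly log-concave. Put $\beta_h=\log(\mu_i/\mu_h)$ for $h\ne i$. Then
$$V_i(\mu)=F(\beta):=\int g(y)\,\mathbf 1[\,y_h-y_i\le\beta_h\text{ for all }h\ne i\,]\,dy.$$

*Smoothness.* Use the coordinates $y_i$ and $u_h=y_h-y_i$. Let $D_h(\beta)$ be the integral of $g$ over the face where $u_h=\beta_h$ and $u_l\le\beta_l$ for the other $l$.

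This function is positive, and it is log-concave by Prékopa's theorem. It is finite, because a positive integrable log-concave function decays exponentially. A finite concave function is locally Lipschitz, so $D_h$ is locally Lipschitz. By Fubini's theorem, $\partial F/\partial\beta_h=D_h$. This proves the smoothness claim and shows $\partial V_i/\partial\mu_i>0$.

*Strict concavity of $\log G(e^s)$.* Let
$$K_s=\{y:y_h-y_i\le\beta_h+s\text{ for all }h\ne i\},\qquad g_s=g\,\mathbf 1_{K_s}.$$
Then $G(e^s)=\int g_s$. Take $s_0<s_1$ with midpoint $\bar s$. Since $\tfrac12(K_{s_0}+K_{s_1})\subseteq K_{\bar s}$, the Prékopa–Leindler inequality gives
$$G(e^{\bar s})\ge\sqrt{G(e^{s_0})G(e^{s_1})}.$$

Suppose equality holds. Then $g_{s_1}(y+w)=c\,g_{s_0}(y)$ almost everywhere, with $c=G(e^{s_1})/G(e^{s_0})>1$. We have $w\ne0$, because $g_{s_1}=g_{s_0}>0$ on $K_{s_0}$.

Strict log-concavity now gives $g_{\bar s}(y+w/2)>\sqrt c\,g_{s_0}(y)$ for almost every $y\in K_{s_0}$. Integrating contradicts equality. So $\log G(e^s)$ is strictly concave.

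*Conclusion.* Both auctions are regular by Section 2. Strict concavity gives $G(z)<G(1)z^{\eta_i}$ for $z\ne1$. Hence
$$\mathcal C_i>1-\int_0^1z^{\eta_i}dz=\frac{\eta_i}{1+\eta_i}=\frac1{\mathcal E_i}.$$

*Proof of (b).* Since $S=G'(1)H(1)/H'(1)$, it suffices to show that SPA has a strictly smaller value of $H'(1)/H(1)$. For SPA this ratio is $\eta_i/\mathcal C_i$, which is less than $1+\eta_i$ by (a).

By convexity,
$$\varphi(r)=\varphi(1)+\int_{[1,\infty)}(r/c-1)^+\rho(dc)$$
for a nonzero measure $\rho\ge0$. Therefore $H=\varphi(1)H^S+J$, where $J(z)=\int U(z/c)\,\rho(dc)$ and $J(1)>0$.

For $z,u\le1$, concavity of $\log G(e^s)$ gives $G(zu)\le z^{\eta_i}G(u)$. So for $z\le1\le c$,
$$U(z/c)=\mu_iz\int_0^{1/c}G(zu)\,du\le z^{1+\eta_i}U(1/c).$$
Thus $J(z)\le z^{1+\eta_i}J(1)$ for $z\le1$, and so $J'(1)\ge(1+\eta_i)J(1)$. It follows that $H'(1)/H(1)>\eta_i/\mathcal C_i$. ∎

**Corollary.** Let platform $j$ have log-concave inventory.

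- At every regular equilibrium where it runs FPA, it has a strictly profitable neutral deviation to a hybrid. If it runs SPA, it has none.
- In the calibrated game, SPA strictly dominates FPA and every regular rule in Theorem 4(b). In symmetric markets the same holds for the plain auctions under symmetric bidding.

Strictness cannot simply be dropped. For i.i.d. uniform values on $[0,1]$, the log-values have a weakly log-concave density. At $\mu=\mathbf 1$ we have $G(z)=G(1)z^{n-1}$ for $z\le1$, so $\mathcal E_i\mathcal C_i=1$.

## 6. Existence of bidding equilibria

For a log-concave inventory, write $\ell_i(\mu)=\mu_i\mathcal E_i(\mu)$ for the FPA marginal cost. Write
$$P_i^S(\mu)=\mu_iV_i(\mu)-\int(\mu_iv_i-\tau)^+d\nu$$
for the SPA payment. By Theorem 4, the functions $V_i,\mathcal E_i,\ell_i,P_i^S$ are positive and locally Lipschitz.

**Lemma 2.** For $\varepsilon,M>0$, the set
$$K(\varepsilon,M)=\{\mu\in(0,M]^n:\ell_i(\mu)\ge\varepsilon\text{ for all }i\}$$
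lies in a compact subset of $(0,\infty)^n$.

*Proof.* Let $\mu\in K(\varepsilon,M)$ and $\ell=\ell_i(\mu)$. Use regularity to compare $\mu_i$ with the multiplier $\varepsilon/2$:
$$\ell V_i(\mu)\ge(\ell-\mu_i)V_i(\mu)\ge(\ell-\tfrac\varepsilon2)V_i(\tfrac\varepsilon2,\mu_{-i})\ge\tfrac\ell2V_i(\tfrac\varepsilon2,M\mathbf 1_{-i}).$$
So every $V_i(\mu)$ is bounded below by a positive constant.

On the other hand, $V_i(\mu)\le\int v_i\mathbf 1[v_h/v_i\le\mu_i/\mu_h]\,d\nu$, which tends to $0$ as $\mu_i/\mu_h\to0$. So all ratios $\mu_i/\mu_h$ lie in a compact subset of $(0,\infty)$.

The function $\mathcal E_i$ is continuous and depends only on these ratios, so it is bounded. Hence $\mu_i\ge\varepsilon/\mathcal E_i(\mu)$ is bounded away from zero. ∎

**Theorem 5.** Suppose all inventories are log-concave. Suppose each platform runs plain FPA or a possibly weighted SPA, and platform 1 runs FPA. Then an equilibrium exists, for any budgets.

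*Proof.* Let $T_i=\sum_j\int v_i\,d\nu_j$, and set
$$\varepsilon=\min\Bigl(1,\min_i\frac{B_i}{T_i}\Bigr),\qquad M=\frac{\sum_iT_i}{\min_i\int v_i\,d\nu_1}.$$
Let $K_j$ denote the set in Lemma 2 for platform $j$. Choose $\Lambda>\varepsilon$ above all values of the functions $\ell_{i1}$ on $K_1(\varepsilon,M)$. Then choose $\delta\in(0,\Lambda)$ below all coordinates of points in the sets $K_j(\varepsilon,\Lambda)$.

Consider the box with coordinates $\lambda_i\in[\varepsilon,\Lambda]$ and, for each FPA platform $j$, $\mu_{ij}\in[\delta,\Lambda]$. On SPA platforms set $\mu_{ij}=\lambda_i$, so that the marginal cost there is $\lambda_i$. Define a continuous vector field on the box by
$$\Phi_i=\min(\bar V_i,B_i)-\bar P_i,\qquad \Phi_{ij}=\lambda_i-\ell_{ij}(\mu_j).$$

By Brouwer's theorem, the map sending $u$ to the projection of $u+\Phi(u)$ onto the box has a fixed point. There, each component of $\Phi$ is at most $0$ unless its coordinate is at the upper endpoint. It is at least $0$ unless its coordinate is at the lower endpoint.

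If $\mu_{ij}=\Lambda$, then $\ell_{ij}>\Lambda\ge\lambda_i$. So $\Phi_{ij}\le0$ in all cases. This gives $\mu_j\in K_j(\varepsilon,\Lambda)$, hence $\mu_{ij}>\delta$, hence $\Phi_{ij}=0$.

If $\lambda_i=\varepsilon$, then $\bar P_i<\varepsilon\bar V_i\le\min(\bar V_i,B_i)$. So $\Phi_i\ge0$ in all cases, and total revenue is at most $\sum_iT_i$.

Platform 1 earns at least $\mu_{i1}\int v_i\,d\nu_1$ for each $i$, so $\mu_1\in K_1(\varepsilon,M)$. Thus $\lambda_i=\ell_{i1}<\Lambda$, and $\Phi_i=0$. By Lemma 1, the fixed point is an equilibrium. ∎

## 7. Results for every continuation equilibrium

We return to the markets of [1]: there are no budgets, and $\nu_k=\gamma_k\nu$ with $\sum_k\gamma_k=1$. We take $\nu$ log-concave and assume no symmetry among advertisers.

One platform, with share $\gamma\in(0,1)$, chooses its auction. All others run FPA. As in refinement (R3) of [1], each advertiser uses one multiplier on all FPA platforms. By Lemma 1, these platforms can be merged.

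Stars denote values at $\mu=\mathbf 1$. Put $W^*=\sum_iV_i^*$ and
$$\Gamma=\frac1{W^*}\int\bigl(\text{second largest of }\mathcal E_1^*v_1,\dots,\mathcal E_n^*v_n\bigr)\,d\nu.$$
In an inefficiency-free instance, $\Gamma=\mathcal E\mathcal C$.

If the platform also runs FPA, then (1) forces all multipliers to equal 1, and it earns $\gamma W^*$. If it runs a plain or weighted SPA, equilibria exist by Theorem 5.

**Theorem 6.**

(a) As $\gamma\to0$, uniformly over all equilibria, plain SPA earns $(\Gamma+o(1))\gamma W^*$. So a sufficiently small platform strictly prefers plain SPA if $\Gamma>1$, and FPA if $\Gamma<1$. The SPA with weights $1/\mathcal E_i^*$ earns $(\Gamma'+o(1))\gamma W^*$, where
$$\Gamma'=\sum_i\mathcal E_i^*\mathcal C_i^*V_i^*/W^*>1.$$

(b) Suppose the $\mathcal C_i^*$ are not all equal. For $\gamma$ sufficiently close to 1, plain SPA earns strictly less than $\gamma W^*$ in every equilibrium.

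(c) Suppose $n=2$, or the values are independent. Then (R3) holds automatically. For every $\gamma\in(0,1)$ there is a hybrid under which the bidding game has exactly one equilibrium, and the platform earns strictly more than $\gamma W^*$. So when hybrids are available, all-FPA is never a subgame-perfect outcome.

The proofs of (a) and (c) use the following observation. In any equilibrium, the rivals' multipliers $\mu$ satisfy $(1-\gamma)\mu_i\int v_i\,d\nu\le W^*$, because total revenue is at most $W^*$. They also satisfy $\ell_i(\mu)>1$, by Lemma 1. Lemma 2 then gives:

> (∗) While $\gamma$ stays bounded away from 1, the rivals' equilibrium multipliers lie in a fixed compact subset of $(0,\infty)^n$.

*Proof of (a).* Let the platform run SPA with fixed weights $w$. Its multipliers are $\lambda=\ell(\mu)$. Write $w\lambda$ for the coordinatewise product. The binding ROI constraint is
$$(1-\gamma)(\mu_i-1)V_i(\mu)=\gamma\bigl[V_i(w\lambda)-P_i^S(w\lambda)/w_i\bigr].\tag{6}$$

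By (∗), the bracket is bounded and $V_i(\mu)$ is bounded away from zero. Hence $\mu=\mathbf 1+O(\gamma)$ and $\lambda=\mathcal E^*+O(\gamma)$.

The platform's revenue divided by $\gamma$ therefore tends to $\sum_iP_i^S(w\mathcal E^*)/w_i$. This equals $\Gamma W^*$ for $w=\mathbf 1$, and $\Gamma'W^*$ for $w_i=1/\mathcal E_i^*$. Theorem 4 gives $\Gamma'>1$. ∎

*Proof of (b).* Suppose instead that plain SPA earns at least $\gamma W^*$ along a sequence of equilibria with $\gamma\to1$. Put $W(\lambda)=\sum_iV_i(\lambda)$. Total revenue is at most $\gamma W(\lambda)+(1-\gamma)W^*$, so $W(\lambda)\to W^*$.

If $\lambda_h/\lambda_i\ge1+\delta$ for some $\delta>0$, then advertiser $i$ loses every query with
$$(1+\delta/2)\max_{l\ne i}v_l<v_i<(1+\delta)v_h.$$
This set has positive measure, and she has the strictly highest value on it. So $W^*-W(\lambda)$ is at least a positive constant depending on $\delta$. It follows that all ratios $\lambda_h/\lambda_i$ tend to 1.

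Hence $V_i(\lambda)\to V_i^*$ and $P_i^S(\lambda)=\lambda_1(\mathcal C_i^*V_i^*+o(1))$. Since $\gamma P_i^S(\lambda)\le W^*$, the vector $\lambda$ is bounded. So is $\mu$, because $\mu_i<\lambda_i$.

The left side of (6) therefore tends to $0$. Thus $\lambda_1\mathcal C_i^*\to1$ for every $i$. This makes all $\mathcal C_i^*$ equal, a contradiction. ∎

*Proof of (c).*

**Step 1: $\mathcal E_i(\mu)$ is nonincreasing in $\mu_h$ for $h\ne i$.** Put $s=\log\mu$. We must show that $\eta_i=\partial\log V_i/\partial s_i$ is nondecreasing in $s_h$. For $n=2$ this holds because $\log V_i$ is a concave function of $s_i-s_h$.

For independent values we use a total-positivity argument; compare Quint [10]. Let $f_l$ and $F_l$ be the density and distribution function of $\log v_l$, and let $g_i(y)=e^yf_i(y)$. All of these are log-concave. Up to a constant factor,
$$V_i=\int g_i(u-s_i)\,F_h(u-s_h)\,\pi(u)\,du,\qquad \pi(u)=\prod_{l\ne i,h}F_l(u-s_l).$$
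For log-concave $\phi$, $u<u'$ and $r<r'$, we have
$$\Delta_\phi(r,r'):=\phi(u-r)\phi(u'-r')-\phi(u-r')\phi(u'-r)\ge0.$$
For $s_i<s_i'$ and $s_h<s_h'$, expanding the products gives
$$V_i(s_i,s_h)V_i(s_i',s_h')-V_i(s_i,s_h')V_i(s_i',s_h)=\iint_{u<u'}\Delta_{g_i}(s_i,s_i')\,\Delta_{F_h}(s_h,s_h')\,\pi(u)\pi(u')\,du\,du'\ge0.$$
So $\log V_i$ has increasing differences in $(s_i,s_h)$, as required.

**Step 2: marginal costs determine multipliers.** Let $d(\mu,\xi)=\max_i|\log(\mu_i/\xi_i)|$. For $\omega\in[0,1]^n$ define
$$\ell_i^\omega(\mu)=\mu_i\bigl[(1-\omega_i)\mathcal E_i(\mu)+\omega_i\mathcal E_i^*\bigr].$$
Let $i$ maximize $r=\mu_i/\xi_i$. Then $\mu\le r\xi$, with equality in coordinate $i$. Step 1 gives $\mathcal E_i(\mu)\ge\mathcal E_i(r\xi)=\mathcal E_i(\xi)$, so $\ell_i^\omega(\mu)/\ell_i^\omega(\xi)\ge r$. Applying this also with $\mu$ and $\xi$ exchanged yields
$$d(\mu,\xi)\le d\bigl(\ell^\omega(\mu),\ell^\omega(\xi)\bigr).\tag{7}$$
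In particular $\ell=\ell^0$ is injective. By Lemma 1, multipliers agree on all FPA platforms, which is (R3).

**Step 3: the hybrid.** For small $\theta>0$ set
$$t=\frac1{1+\theta},\qquad \omega_i=\frac{\theta}{\gamma(\mathcal E_i^*\mathcal C_i^*-1)},\qquad a_i=t(1-\omega_i),\qquad c_i=t\omega_i\mathcal E_i^*.$$
By (3)–(5), multipliers $\mathbf 1$ on this hybrid and $t\mathbf 1$ on the rivals form an equilibrium. The platform gains $(1-t)(1-\gamma)W^*>0$.

**Step 4: uniqueness.** Consider any equilibrium, with multipliers $\mu$ on the hybrid and $t\xi$ on the rivals. The hybrid is regular everywhere, so Lemma 1 gives $\ell^\omega(\mu)=\ell(\xi)$ and
$$\gamma\bigl[(a_i\mu_i-1)V_i(\mu)+c_iP_i^S(\mu)\bigr]+(1-\gamma)(t\xi_i-1)V_i(\xi)=0.\tag{8}$$

By (∗), $\xi$ lies in a compact set independent of small $\theta$. By (7), $d(\mu,\mathbf 1)\le d(\ell(\xi),\mathcal E^*)$, so the same holds for $\mu$. Enclose both sets and $\mathbf 1$ in a compact box in $(0,\infty)^n$. On this box, $V_i$, $\mathcal E_i$ and $P_i^S$ are Lipschitz and bounded away from zero. The implied constants below depend only on $\nu$ and $\gamma$.

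Put $D=\|\mu-\mathbf 1\|_\infty$. We have
$$\frac{\ell_i^\omega(\mu)}{\ell_i(\mu)}=1+\omega_i\Bigl(\frac{\mathcal E_i^*}{\mathcal E_i(\mu)}-1\Bigr)=1+O(\theta D).$$
So (7) gives
$$d(\mu,\xi)\le d(\ell(\mu),\ell(\xi))=d(\ell(\mu),\ell^\omega(\mu))=O(\theta D).$$

Replacing $\xi$ by $\mu$ in (8) therefore gives $(\mu_i-1)V_i(\mu)+N_i(\mu)=O(\theta D)$, where
$$N_i(\mu)=\bigl(\gamma a_i+(1-\gamma)t-1\bigr)\mu_iV_i(\mu)+\gamma c_iP_i^S(\mu).$$
Both coefficients in $N_i$ are $O(\theta)$, and $N_i(\mathbf 1)=0$ by Step 3. Hence $N_i(\mu)=O(\theta D)$.

It follows that $D=O(\theta D)$. For small $\theta$ this forces $D=0$, and then $\xi=\mu=\mathbf 1$. ∎

**Example.** Take two i.i.d. lognormal advertisers, and multiply the first one's values by $A\ge1$. For computing $\mathcal E_i^*$ and $\mathcal C_i^*$, this is the same as using multipliers $(A,1)$ in the symmetric market.

By strict concavity of $\log G(e^s)$, each $\mathcal C_i$ strictly decreases in $\mu_i/\mu_h$. So $\mathcal C_1^*<\mathcal C_2^*$ for every $A>1$. At $A=1$ we have $\Gamma=\mathcal E\mathcal C>1$, and $\Gamma$ is continuous in $A$.

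Thus for $A$ slightly above 1, a small platform strictly prefers plain SPA, while a large platform strictly prefers FPA. The share-independent dominance of [1, Theorem 5.3] fails under an arbitrarily small asymmetry. By part (c), a hybrid beats FPA for every $A$ and every share.

## 8. Scope

Theorem 1 characterizes neutral deviations only, and it does not exclude other continuation equilibria. Theorem 6 covers all equilibria under its stated hypotheses. Theorem 3 assumes that all platforms recalibrate after a change of format, while Theorems 1, 2 and 6 hold the rivals' auctions fixed. Regularity requires every advertiser to be active on every platform, which is automatic for log-concave inventories and positive multipliers. A full classification of the plain FPA/SPA game at intermediate market shares remains open.

## References

1. G. Aggarwal, A. Perlroth, A. Schvartzman, M. Zhao. Platform competition in the autobidding world. arXiv:2405.02699, 2024.
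2. Conference version of [1]. *Proceedings of the ACM Web Conference 2026*, 87–98.
3. Y. Deng, J. Mao, V. Mirrokni, S. Zuo. Towards efficient auctions in an auto-bidding world. *WWW 2021*, 3965–3973.
4. R. Paes Leme, B. Sivan, Y. Teng. Why do competitive markets converge to first-price auctions? *WWW 2020*, 596–605.
5. S. Afiouni, C. Kroer. Pacing equilibria in abstract mechanisms. arXiv:2609.27285, 2026.
6. A. Filos-Ratsikas, C. Kokkalis, M. Latifian. Nash equilibria in auctions with pacing strategies: complexity and inefficiency. arXiv:2609.34515, 2026.
7. A. Prékopa. On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* 34, 1973.
8. S. Dubuc. Critères de convexité et inégalités intégrales. *Ann. Inst. Fourier* 27, 1977.
9. A. Caplin, B. Nalebuff. Aggregation and imperfect competition: on the existence of equilibrium. *Econometrica* 59, 1991.
10. D. Quint. Imperfect competition with complements and substitutes. *J. Economic Theory* 152, 2014.
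11. S. Anderson, R. Renault. Efficiency and surplus bounds in Cournot competition. *J. Economic Theory* 113, 2003.
12. N. Golrezaei, M. Lin, V. Mirrokni, H. Nazerzadeh. Boosted second price auctions: revenue optimization for heterogeneous bidders. *KDD 2021*.
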